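\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\def\dimH{\dim_{\rm H}}
\def\dimP{\dim_{\rm P}}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Q{\mathcal Q}
\def\G{\mathcal G}
\def\Leb{\mathcal L^m}

\begin{document}

\title[Intersections of random fractals with smooth images]
{Intersections of random fractals with smooth images of arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

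\begin{abstract}
Let $K\subset\R^m$ be a Poissonian cutout set or a Mandelbrot percolation set
of dimension $d=m-\gamma$. We determine how large the intersection of $K$ with
a $C^r$ diffeomorphic image of a given set can be, when $r>1$ and the
diffeomorphism may depend on $K$. For sets of Hausdorff dimension $h$, the
optimal bound is $\max\{h-\gamma,\,hd/(d+r\gamma)\}$. For cutouts, we also find
the optimal smoothness threshold for stable intersections. In particular, if
$E$ is a Borel set with $\dimH E>\gamma$, then almost surely $K-g(E)$ has
interior points for every $C^\infty$ diffeomorphism $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A classical way of measuring a random set is to intersect it with
deterministic ones. For the percolation process of Mandelbrot \cite{Ma2}, this
goes back to Hawkes \cite{H} and Lyons \cite{L}. If the limit set
$K\subset\R^m$ has dimension $d=m-\gamma$ and $E$ is a fixed Borel set with
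$\dimH E>\gamma$, then the essential supremum of $\dimH(K\cap E)$ equals
$\dimH E-\gamma$. Poissonian cutouts were introduced by Mandelbrot in
\cite{Ma1}, and their dimensions and sections were studied by Z\"ahle \cite{Z}.

In such results the exceptional event depends on $E$. It must do so, since $K$
does not meet its own complement. Nevertheless, one event may serve an
uncountable family of sets. For lines, this appears in the work of Falconer and
Grimmett \cite{FG}, Rams and Simon \cite{RS1,RS2} and Peres and Rams \cite{PR}
on projections. Rams and Simon also showed that planar percolation of dimension
larger than one has an interval in its image under every smooth function which
is strictly increasing in both coordinates. Shmerkin and Suomala \cite{SS2}
asked in general for which parametrised families the quantifiers can be
exchanged. They obtained positive answers for affine planes, planar algebraic
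curves and families of self-similar sets, and they studied sums of a random set
and an arbitrary Borel set. These families are finite dimensional. In
\cite{SS1}, they raised the question of infinite dimensional families in
connection with tube null sets and treated convex curves.

A related line of research starts from the conjecture of Palis that the
difference of two Cantor sets on the line typically contains an interval if
their dimensions add up to more than one. Moreira and Yoccoz \cite{MY} proved
this for regular Cantor sets by constructing intersections which survive all
small perturbations of class $C^{1+\alpha}$. Moreira \cite{Mo} showed that no
such intersections exist in the $C^1$ topology. Random versions of the
conjecture were proved by Dekking and Simon \cite{DS} and, simultaneously for
all linear images, in \cite{SS2}.

Here we answer the question of \cite{SS2} for the family of all smooth images
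of an arbitrary set. It turns out that the answer depends on the degree of
smoothness, even for analytic-looking quantities such as the dimension, and
that the critical degree can be any number larger than one. Let $K$ be either
of the two models and let $h=\dimH E$. We prove that, almost surely,
\begin{equation}\label{main}
\dimH(K\cap g(E))\le\max\Bigl\{h-\gamma,\ \frac{hd}{d+r\gamma}\Bigr\}
\end{equation}
for all $r>1$ and all $C^r$ diffeomorphisms $g$ (see Theorem~\ref{upper}). The
bound is optimal for all $h$ and $r$ (see Theorem~\ref{uppersharp}). Thus the
classical value $h-\gamma$ is valid for all sets of dimension $h\in(\gamma,m)$
precisely when $r\ge d/(h-\gamma)$.

In the opposite direction, let $K$ be a cutout set, and let $E$ be a Borel set
with $h>\gamma$ and
\begin{equation}\label{threshold}
r>\frac{\dimP E-\gamma}{\dimH E-\gamma}.
\end{equation}
We show that, almost surely, every $C^r$ diffeomorphic image of $E$ has a
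translate which meets $K$ in dimension arbitrarily close to $h-\gamma$, and
continues to do so after any small $C^r$ perturbation (see
Theorem~\ref{stable}). The threshold is optimal for every pair of dimensions:
below it, $K-g(E)$ may be nowhere dense (see Theorem~\ref{stablesharp}). Both
positive results apply to the zero set of Brownian motion (see
Corollary~\ref{brownian}).

The critical exponent has a simple explanation. At scale $\delta$, the
intersection should consist of $\delta^{-(h-\gamma)}$ essentially independent
pieces. Near $K$, a $C^r$ map is described up to an error $\delta$ by
$\delta^{-d/r}$ Taylor polynomials. The map cannot exploit the randomness if
there are fewer polynomials than pieces. The scheme of combining a large
deviation estimate with a net of parameters, one scale at a time, comes from
\cite{PR,SS1,SS2}, and the counting of smooth maps by Taylor polynomials from
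\cite{KoT}. What makes sharp results possible is that we count polynomials only
over the surviving part of the intersection.

Section~\ref{models} collects the properties of the two models that we need.
Section~\ref{images} introduces stable intersections and contains the basic
estimate for passing from one scale to the next. The theorems are stated and
proved in Section~\ref{results}.

\section{Cutouts and Mandelbrot percolation}\label{models}

Fix an integer $m\ge1$ and a number $0<\gamma<m$, and set $d=m-\gamma$. The
closed ball with centre $y$ and radius $\varrho$ is denoted by $B(y,\varrho)$
and the Lebesgue measure by $\Leb$. The letters $c$ and $C$ stand for positive
constants which may change from line to line but do not depend on the scales
under consideration.

To define the \emph{cutout set}, put $k=2$ and take a Poisson process of pairs
$(x,\ell)\in\R^m\times(0,1)$ with intensity $\lambda\ell^{-m-1}\,dx\,d\ell$,
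where $\lambda\Leb(B(0,\frac12))=\gamma$. Each pair determines a hole, the open
ball with centre $x$ and diameter $\ell$. For integers $0\le n<l$, let
$K_{n,l}$ be the complement of the union of the holes with
$k^{-l}\le\ell<k^{-n}$.

To define \emph{Mandelbrot percolation}, fix an integer $k\ge2$ and retain each
closed $k$-adic cube of side length $k^{-n}$, $n\ge1$, independently with
probability $p=k^{-\gamma}$. We call $n$ the generation of the cube. Let
$K_{n,l}$ be the union of those cubes of generation $l$ which are retained
together with all their ancestors of generation larger than $n$.

In both cases, we write $K_0=\R^m$, $K_l=K_{0,l}$ and $K=\bigcap_lK_l$. The
processes run in the whole space, so there is no need to condition on survival,
and $\dimH K=d$ almost surely (see \cite{H,Z}).

\begin{lemma}\label{basic}
There is $C_0\ge1$ such that the following statements hold for all $0\le n<l$
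and $y\in\R^m$.
\begin{enumerate}
\item[(i)] We have $K_l\subset K_n\cap K_{n,l}$, with equality for cutouts.
\item[(ii)] The sets $K_{n_i,l_i}\cap V_i$, where the $V_i$ are closed, are
independent provided that, for all $i\ne j$, either
$(n_i,l_i]\cap(n_j,l_j]=\emptyset$ or
$\dist(V_i,V_j)\ge C_0k^{-\max\{n_i,n_j\}}$.
\item[(iii)] $\P(B(y,2k^{-l})\cap K_{n,l}\ne\emptyset)\le C_0k^{-\gamma(l-n)}$.
\item[(iv)] For cutouts,
$\P(B(y,2k^{-l})\subset K_{n,l})\ge C_0^{-1}k^{-\gamma(l-n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is clear. In (ii), the sets depend on disjoint collections of holes
or cubes. For percolation, (iii) holds because the ball meets boundedly many
cubes of generation $l$. For cutouts, the numbers of holes of $K_{n,l}$ which
meet or contain the ball are Poisson variables with means
\[
\gamma\int_{k^{-l}}^{k^{-n}}\max\{0,1\pm4k^{-l}/\ell\}^m\,\frac{d\ell}\ell
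=\gamma(l-n)\log k+O(1).
\]
This gives (iii) and (iv).
\end{proof}

\begin{lemma}\label{points}
Let $\sigma=k^{-l}$ and $y_1,\dots,y_q\in\R^m$. Put $\Delta_1=1$ and
$\Delta_i=\min\{1,|y_i-y_1|,\dots,|y_i-y_{i-1}|\}$. Then
\[
\P\bigl(B(y_i,2\sigma)\cap K_l\ne\emptyset\text{ for all }i\bigr)
\le C^q\prod_{i=1}^q\min\{1,\sigma/\Delta_i\}^\gamma.
\]
\end{lemma}

\begin{proof}
Let $n_i$ be the least integer with $(C_0+4)k^{-n_i}\le\Delta_i$. Indices for
which $n_i\ge l$ or $\Delta_i=0$ may be discarded, since their factors are at
least $c$. For the others, the events
$B(y_i,2\sigma)\cap K_{n_i,l}\ne\emptyset$ are independent by
Lemma~\ref{basic}(ii). Their probabilities are at most
$C(\sigma/\Delta_i)^\gamma$ by Lemma~\ref{basic}(iii).
\end{proof}

We will combine this with an elementary estimate. Suppose that $X$ is
$\rho$-separated and that every ball of radius $\varrho\ge\rho$ contains at
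most $C(\varrho/\rho)^t$ points of $X$, where $t>\gamma$. Summing over dyadic
annuli gives
\begin{equation}\label{annuli}
\sum_{x\in X,\ 0<|x-x'|\le R}|x-x'|^{-\gamma}\le C\rho^{-t}R^{t-\gamma}
\quad\text{for all }x'\in X.
\end{equation}

\begin{lemma}\label{covering}
Almost surely, the following holds for all $\e>0$ and all bounded sets $V$.
\begin{enumerate}
\item[(i)] There is $C<\infty$ such that, for all $y\in V$ and $0\le j\le l$,
the set $K\cap B(y,k^{-j})$ can be covered by $Ck^{d(l-j)+\e l}$ balls of
radius $k^{-l}$.
\item[(ii)] For all small $\varrho$, every ball $B(y,\varrho)$ with $y\in V$
contains a ball of radius $\varrho^{1+\e}$ which does not meet $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the number of points $x\in m^{-1/2}k^{-l}\Z^m\cap B(y,3k^{-j})$ for
which $B(x,2k^{-l})$ meets $K_l$. Lemma~\ref{points} and \eqref{annuli} with
$t=m$ give $\E Y^q\le C_qk^{qd(l-j)}$ for every $q$. Hence
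$\P(Y>k^{d(l-j)+\e l})\le C_qk^{-q\e l}$. Taking $q$ large, letting $y$ run
through a $k^{-j}$-net of $V$ and applying the Borel--Cantelli lemma, we obtain
(i). By (i), used with a smaller $\e$, the points of $B(y,\varrho/2)$ within
distance $\varrho^{1+\e}$ of $K$ have total measure $o(\varrho^m)$. This proves
(ii).
\end{proof}

\section{Smooth images}\label{images}

For $r\ge1$, we denote by $\|f\|_r$ the usual $C^r$ norm. It is the sum of the
supremum norms of the derivatives of orders $0,\dots,\lfloor r\rfloor$ and, if
$r$ is not an integer, of the $(r-\lfloor r\rfloor)$-H\"older seminorms of the
highest ones. A $C^r$ diffeomorphism is a $C^1$ diffeomorphism of $\R^m$ which
has finite $C^r$ norm on every bounded set.

\begin{definition}\label{defstable}
Let $g$ be a $C^r$ diffeomorphism and $u>0$. The sets $K$ and $g(E)$ have a
\emph{$C^r$-stable intersection of dimension $u$} if $\dimH(K\cap f(E))\ge u$
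for all $f$ for which $\|f-g\|_r$ is small enough.
\end{definition}

Translations are among the admissible perturbations. Therefore, if $K$ and
$g(E)+z$ have a stable intersection, then $z$ is an interior point of
$K-g(E)$. The following example explains why our result on stable intersections
is stated for cutouts only.

\begin{example}\label{grid}
Consider Mandelbrot percolation with $m=2$ and $k^{-1}<p<k^{-1/2}$, and let $E$
be a horizontal segment. Then $\dimH E=\dimP E=1>\gamma$. Fix a horizontal
$k$-adic line $\R\times\{y_0\}$. Write $K=K^+\cup K^-$, where $K^+$ and $K^-$
are the closed sets constructed from the squares above and below the line.
Along a bounded part of the line, the expected number of touching pairs of
surviving squares of generation $n$ from opposite sides is at most
$C(kp^2)^n$. Hence the traces of $K^+$ and $K^-$ on the line are almost surely
disjoint. Let $\phi$ be smooth, negative on the first trace and positive on the
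second one. By compactness, the graph of $y_0+\e\phi$ over a bounded interval
misses $K$ for small $\e>0$. Since $k$-adic lines are dense, no translate of
$E$ has a stable intersection with $K$ for any $r$.
\end{example}

Let $\Q_n$ be the family of half-open $k$-adic subcubes of $[0,1)^m$ of
generation $n$. For $r>1$ and $M\ge1$, let $\G=\G(r,M)$ be the family of maps
$g\colon[0,1]^m\to\R^m$ with $\|g\|_r\le M$ and
\[
M^{-1}|x-x'|\le|g(x)-g(x')|\le M|x-x'|.
\]
We approximate $g^{-1}(K)$ by means of the sets
\begin{align*}
A_n^+(g)&=\{x\in[0,1)^m\mid B(g(x),k^{-n})\cap K_n\ne\emptyset\},\\
A_n^-(g)&=\{x\in[0,1)^m\mid B(g(x),k^{-n})\subset K_n\}.
\end{align*}
The sets $A_n^+(g)$ decrease with $n$. Moreover, there is $j_0=j_0(m,M)$ such
that, for $n\ge j_0$,
\begin{equation}\label{shift}
Q\in\Q_n\text{ and }Q\cap A_n^+(g)\ne\emptyset\quad\text{imply}\quad
Q\subset A_{n-j_0}^+(g).
\end{equation}

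\begin{definition}
An \emph{$(l,H)$-set} is a set $U'\setminus U''$, where $U'$ is a union of at
most $H$ cubes from $\Q_{\lceil l/r\rceil}$ and $U''$ is a union of at most $H$
cubes from $\Q_0\cup\dots\cup\Q_l$.
\end{definition}

The next proposition is the only place where all of $\G$ is treated at once.
Note that $U$ may depend on $g$ and on the realisation. In the proof, weak
dependence is handled by colouring, as in \cite{J}.

\begin{proposition}\label{step}
Let $C_1=2C_0$. There is $C_2$, depending only on the model, $r$ and $M$, with
the following property. Let $N\ge2$, let $\mu$ be a finite Borel measure on
$[0,1)^m$ and put $w_n=\max_{Q\in\Q_n}\mu(Q)$. With probability at least
$1-e^{-N}$, we have
\begin{equation}\label{stepup}
\mu(U\cap A_l^+(g))\le C_1k^{-\gamma(l-n)}\mu(U\cap A_n^+(g))+C_2NHw_n
\end{equation}
and, in the case of cutouts,
\begin{equation}\label{stepdown}
\mu(U\cap A_l^-(g))\ge C_1^{-1}k^{-\gamma(l-n)}\mu(U\cap A_n^-(g))-C_2NHw_n
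\end{equation}
for all $n\ge0$, $n+2\le l\le N$, $H\ge1$, $g\in\G$ and all $(l,H)$-sets $U$.
\end{proposition}

\begin{proof}
Fix $n$, $l$ and $H$. Divide each cube of $\Q_{\lceil l/r\rceil}$ into a
bounded number of small subcubes. By Taylor's theorem, on each of them every
$g\in\G$ is within $k^{-l}$ of a member of a fixed family of $k^{Cl}$
polynomial maps. There are at most $k^{ClH}$ different $(l,H)$-sets. Hence
there is a deterministic list of at most $e^{C_3NH}$ pairs $(U,\pi)$ such that,
for every $(l,H)$-set $U$ and every $g\in\G$, some pair $(U,\pi)$ satisfies
$|\pi-g|\le k^{-l}$ on $U$. We keep only pairs which approximate some $g\in\G$
in this sense.

Fix a pair and write $B_x=B(\pi(x),2k^{-l})$. Define
\begin{align*}
U^+&=\{x\in U\mid B_x\cap K_n\ne\emptyset\},&
Z^+&=\mu(\{x\in U^+\mid B_x\cap K_{n,l}\ne\emptyset\}),\\
U^-&=\{x\in U\mid B_x\subset K_n\},&
Z^-&=\mu(\{x\in U^-\mid B_x\subset K_{n,l}\}).
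\end{align*}
If $|\pi-g|\le k^{-l}$ on $U$, then
$B(g(x),k^{-l})\subset B_x\subset B(g(x),k^{-n})$ for $x\in U$. By
Lemma~\ref{basic}(i),
\begin{equation}\label{sandwich}
\begin{aligned}
\mu(U\cap A_l^+(g))&\le Z^+,&\quad U^+&\subset U\cap A_n^+(g),\\
\mu(U\cap A_l^-(g))&\ge Z^-,&\quad U^-&\supset U\cap A_n^-(g),
\end{aligned}
\end{equation}
where the second line concerns cutouts.

From now on, we condition on $K_n$. Lemma~\ref{basic} gives
\begin{equation}\label{means}
\E Z^+\le C_0k^{-\gamma(l-n)}\mu(U^+)\quad\text{and}\quad
\E Z^-\ge C_0^{-1}k^{-\gamma(l-n)}\mu(U^-).
\end{equation}
Let $Z$ be either variable. For each half-open $k$-adic cube $V\subset\R^m$ of
generation $n$, let $Z_V$ be the contribution of the points with $\pi(x)\in V$.
These points form a set of diameter at most $Ck^{-n}$, since $\pi$ is close to
a member of $\G$. Thus $0\le Z_V\le w:=Cw_n$. By Lemma~\ref{basic}(ii), the
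cubes $V$ can be coloured with a bounded number $\chi$ of colours so that
variables of the same colour are independent.

For a random variable $X\in[0,1]$, we have $\E e^X\le e^{2\E X}$ and
$\E e^{-X}\le e^{-\E X/2}$. Applying H\"older's inequality over the colours, we
get
\[
\E e^{Z/(\chi w)}\le e^{2\E Z/(\chi w)}\quad\text{and}\quad
\E e^{-Z/(\chi w)}\le e^{-\E Z/(2\chi w)}.
\]
Therefore, each of the inequalities $Z^+\le2\E Z^++\chi w\tau$ and
$Z^-\ge\frac12\E Z^--\chi w\tau$ fails with probability at most $e^{-\tau}$.
Choose $\tau=(C_3+5)NH$. The total probability of failure, over all pairs and
all $n$, $l$ and $H$, is at most $2N^2\sum_{H\ge1}e^{-5NH}\le e^{-N}$. Now
\eqref{sandwich} and \eqref{means} give the claim.
\end{proof}

\section{Results}\label{results}

We start with the upper bound \eqref{main}. The first lemma encodes efficient
covers of $E$ in a single measure. It is a variant of the covering lemma of
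Katz and Tao \cite{KT}.

\begin{lemma}\label{heavy}
Let $E\subset[0,1)^m$ and $\dimH E<s\le m$. There is a measure $\mu$ on
$[0,1)^m$ such that
\begin{enumerate}
\item[(i)] $\mu(Q)\le k^{-sj}$ for all $Q\in\Q_j$,
\item[(ii)] $\mu(Q')\ge(j+3)^{-2}k^{-m(l-j)}\mu(Q)$ whenever $Q\in\Q_j$,
$Q'\in\Q_l$ and $Q'\subset Q$,
\item[(iii)] every point of $E$ belongs to infinitely many heavy cubes, where
$Q\in\Q_j$ is called heavy if $\mu(Q)\ge j^{-5}k^{-sj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dimH E<s'<s$. There are families $\mathcal U_n\subset\Q_n$ with
$\card\mathcal U_n\le k^{s'n}$ such that every point of $E$ is covered by
infinitely many of them. Spread the mass $k^{-sn}$ uniformly on each cube of
$\mathcal U_n$. Then pass through the generations $n-1,\dots,0$ and scale the
measure down on every cube where (i) fails, as in the proof of Frostman's
lemma \cite[Theorem 8.8]{M}. The resulting measure $\mu_n$ satisfies (i), and
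every cube of $\mathcal U_n$ lies in some $Q\in\Q_j$ with $\mu_n(Q)=k^{-sj}$.
The total mass is at most $k^{-(s-s')n}$, so $j\ge(s-s')n/s$.

Let $\nu=\sum_{n\ge1}(2n^2)^{-1}\mu_n$, and let $\nu_i$ be obtained by
spreading $\nu(Q)$ uniformly on each $Q\in\Q_i$. Then
$\mu=\sum_{i\ge0}(i+2)^{-2}\nu_i$ satisfies (i) and (iii). For (ii), note that
the terms with $i\le j$ are uniform on $Q$ and carry at least the proportion
$(j+3)^{-2}$ of $\mu(Q)$.
\end{proof}

As in many multiscale arguments (see, for example, \cite{KS}), we will record
the numbers of cubes at all scales by continuous functions. The exponent in
\eqref{main} comes from the following property of such functions.

\begin{lemma}\label{functions}
Let $r>1$, and let $a,b\colon[0,1]\to[0,\infty)$ be continuous with
$a(0)=b(0)=0$. Assume that $a(t)$, $b(t)-a(t)$ and $d\,t-a(t)$ are
non-decreasing. Assume also that for every $t$ there is $v\le t$ with
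\begin{equation}\label{recursion}
a(t)\le a(v/r)+b(t)-b(v)-\gamma(t-v).
\end{equation}
Then $a(t/r)\le\frac d{d+r\gamma}\,b(t)$ for all $t$.
\end{lemma}

\begin{proof}
Define
\[
\varphi(t)=a(t)-b(t)+\gamma t\quad\text{and}\quad
\psi(t)=\gamma t-\frac{r\gamma}d\,a(t/r).
\]
The function $\psi$ is non-decreasing. Since $a(t/r)\le a(t)$, it suffices to
show that $\varphi\le\psi$.

Call $v$ flat if $a(v/r)=a(v)$. Inequality \eqref{recursion} says that
$\varphi(t)\le\varphi(v)-(a(v)-a(v/r))$. Consequently, for every $t$, the
smallest maximum point of $\varphi$ on $[0,t]$ is flat.

Suppose that $\max(\varphi-\psi)>0$, and let $t_0>0$ be the smallest point
where this maximum is attained. Then $\varphi(t)<\varphi(t_0)$ for all $t<t_0$.
Hence the smallest maximum point of $\varphi$ on $[0,t]$ tends to $t_0$ as
$t\nearrow t_0$, and there is a flat point $v\in(t_0/r,t_0)$. The function $a$
is constant on $[v/r,v]$, so $a(v/r)=a(t_0/r)$. Since $a-b$ is non-increasing,
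we obtain $(\varphi-\psi)(v)\ge(\varphi-\psi)(t_0)$. This contradicts the
choice of $t_0$.
\end{proof}

\begin{theorem}\label{upper}
Let $K$ be the cutout set or the Mandelbrot percolation set, let $E\subset\R^m$
be arbitrary and put $h=\dimH E$. Almost surely, for all $r>1$ and all $C^r$
diffeomorphisms $g$,
\[
\dimH(K\cap g(E))\le\max\Bigl\{h-\gamma,\ \frac{hd}{d+r\gamma}\Bigr\}.
\]
\end{theorem}

\begin{proof}
The case $h=m$ is trivial. By countable stability and the continuity of the
bound, we may assume that $E\subset[0,1)^m$, fix $r$, $M$ and $s\in(h,m)$, and
consider only $g\in\G(r,M)$. Put
\[
\eta=\frac d{d+r\gamma}\quad\text{and}\quad\beta=\max\{s-\gamma,\eta s\},
\]
and let $\mu$ be as in Lemma~\ref{heavy}. Fix $\e>0$. We claim that, almost
surely, for all large $N$ and all $g\in\G$, at most $k^{(\beta+\e)N}$ heavy
cubes $Q\in\Q_N$ satisfy $g(Q)\cap K\ne\emptyset$. By Lemma~\ref{heavy}(iii),
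this gives $\dimH(E\cap g^{-1}(K))\le\beta+\e$ and proves the theorem.

Let $T=\lfloor\sqrt N\rfloor$ and $n_i=\lfloor iN/T\rfloor$ for
$i=0,\dots,T$. The \emph{type} of a cube $Q\in\Q_{n_i}$ is the sequence
$(b_0,\dots,b_i)$, where $b_j=\lfloor-\log_k\mu(Q_j)\rfloor$ and $Q_j$ is the
ancestor of $Q$ in $\Q_{n_j}$. By Lemma~\ref{heavy}(ii), we have
$0\le b_j\le CN$, so there are $k^{o(N)}$ types altogether. For each type,
restrict $\mu$ to the union of the cubes of that type. By the Borel--Cantelli
lemma, almost surely for all large $N$, inequality \eqref{stepup} holds for all
these restrictions. We fix a realisation with this property for which
Lemma~\ref{covering} also holds.

Suppose that the claim fails. Then, for infinitely many $N$, there are $g\in\G$
and a family $\Sigma$ of at least $k^{(\beta+\e/2)N}$ heavy cubes in $\Q_N$, all
of the same type $(b_0,\dots,b_T)$, whose images meet $K$. Let $H_j$ be the
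number of their ancestors in $\Q_j$, and let $\Sigma_j$ be the union of these
ancestors.

Fix $1\le i\le T$, and let $\mu'$ be the restriction of $\mu$ associated with
the type $(b_0,\dots,b_i)$. For $j<i$, put
\[
x_j=\mu'\bigl(\Sigma_{\lceil n_j/r\rceil}\cap A_{n_j}^+(g)\bigr).
\]
Every cube of $\Q_{n_j}$ has $\mu'$-measure at most $k^{-b_j}$. Applying
\eqref{stepup} with $U=\Sigma_{\lceil n_{j+1}/r\rceil}$ gives
\[
x_{j+1}\le C_1k^{-\gamma(n_{j+1}-n_j)}x_j
+C_2NH_{\lceil n_{j+1}/r\rceil}k^{-b_j}\quad\text{for }j+1<i,
\]
and $x_0\le k^{-b_0}$. On the other hand, for large $N$ we have
$\Sigma_{n_i}\subset A_{n_{i-1}}^+(g)$ by \eqref{shift}. Hence
$x_{i-1}\ge H_{n_i}k^{-b_i-1}$. Since $C_1^T=k^{o(N)}$ and
$n_{j+1}-n_j=O(\sqrt N)$, iteration yields
\begin{equation}\label{discrete}
H_{n_i}\le k^{o(N)}\max_{j\le i}H_{\lceil n_j/r\rceil}\,
k^{b_i-b_j-\gamma(n_i-n_j)}.
\end{equation}

Define $a_N(t)=N^{-1}\log_kH_{\lfloor tN\rfloor}$ and
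$b_N(t)=N^{-1}b_{\lfloor tT\rfloor}$ for $0\le t\le1$. These functions are
non-decreasing and, up to errors tending to zero, $m$-Lipschitz. For $b_N$,
this is Lemma~\ref{heavy}(ii). Along a subsequence, they converge uniformly to
continuous functions $a$ and $b$ which vanish at $0$.

We check the assumptions of Lemma~\ref{functions}. Comparing masses gives
$H_{n_i}\le k^{b_i-b_j+1}H_{n_j}$ for $j\le i$, so $b-a$ is non-decreasing.
Lemma~\ref{covering}(i) and the bi-Lipschitz property of $g$ give
$H_l\le k^{d(l-j)+o(N)}H_j$ for $j\le l$, so $d\,t-a(t)$ is non-decreasing.
Finally, \eqref{discrete} gives \eqref{recursion}.

Moreover, $b(t)\ge st$ by Lemma~\ref{heavy}(i), and $b(1)\le s$ because the
cubes of $\Sigma$ are heavy. By \eqref{recursion} and Lemma~\ref{functions},
there is $v\in[0,1]$ such that
\[
a(1)\le s-(1-\eta)b(v)-\gamma(1-v)\le(1-v)(s-\gamma)+v\eta s\le\beta.
\]
This is a contradiction, since $a(1)\ge\beta+\e/2$.
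\end{proof}

Next we construct the sets used to prove optimality. Let $0<h<h^*\le m$. Choose
integers $0=l_0<n_1<l_1<n_2<\cdots$ with
\[
l_i=\lceil h^*n_i/h\rceil\quad\text{and}\quad l_{i-1}/n_i\to0.
\]
Let $S$ consist of those $n\in\bigcup_i(l_{i-1},n_i]$ for which
$\lfloor nh^*/m\rfloor>\lfloor(n-1)h^*/m\rfloor$. Start from $[0,1]^m$. At step
$n$, keep all $k^m$ closed subcubes of each remaining cube if $n\in S$, and
exactly one of them if $n\notin S$. We call any limit set $E$ of this kind an
\emph{$(h,h^*)$-set}. The lower and upper densities of $S$ are $h/m$ and
$h^*/m$. Hence the uniform measure on $E$ has lower local dimension $h$ and
upper local dimension $h^*$ at all points of $E$. By \cite[Proposition 2.3]{F},
$\dimH E=h$ and $\dimP E=h^*$.

If $r(h-\gamma)\ge d$, the maximum in \eqref{main} equals $h-\gamma$. This
value is approached by translates of any Borel set of dimension $h$, by
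\cite{H,L} for percolation and by Theorem~\ref{stable} below for cutouts. The
next theorem covers all other cases.

\begin{theorem}\label{uppersharp}
Let $K$ be either model and let $0<h<m$. There is a compact set $E$ with
$\dimH E=h$ such that, almost surely, for all $r>1$ with $r(h-\gamma)<d$,
\[
\sup\{\dimH(K\cap g(E))\mid g\text{ is a }C^r\text{ diffeomorphism}\}
=\frac{hd}{d+r\gamma}.
\]
\end{theorem}

\begin{proof}
Let $E$ be a random $(h,m)$-set, independent of $K$, in which the single
subcubes are chosen uniformly and independently. Fix a non-integer $r$ as in
the statement and $0<\theta<h/(d+r\gamma)$. Then $r\theta<1$, so we can choose
$\tau\in(r\theta,1)$ and then an arbitrarily small $\e>0$ with
\[
\kappa:=h-\tau(\gamma+\e)-\theta(d+2\e)>0.
\]
Put $\beta=\theta(d-2\e)$. Fix a typical realisation of $K$. We show that, for
almost every $E$, there is $g$ with $\dimH(K\cap g(E))\ge\beta-3\e$.

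By Frostman's lemma, $K$ carries a compactly supported probability measure
$\nu$ with $\nu(B(y,\varrho))\le C\varrho^{d-\e}$. By Lemma~\ref{covering}, the
support of $\nu$ is covered by $C\varrho^{-d-\e}$ balls of radius $\varrho$.
Write
\[
\rho_i=k^{-n_i},\quad\delta_i=k^{-l_i},\quad R_i=\delta_i^\theta
\quad\text{and}\quad\sigma_i=\delta_i^\tau.
\]
Then $\rho_i^m\le C\delta_i^h$ and $\delta_{i-1}=\delta_i^{o(1)}$. Call $y$
\emph{$i$-rich} if $\nu(B(y,\delta_i/4))\ge\delta_i^{d+2\e}$. The points which
are not $i$-rich have $\nu$-measure at most $C\delta_i^\e$.

For $i\ge i_0$, we construct smooth maps $g_i$ and families $\mathcal P_i$ of
cubes remaining after step $l_i$. On each $Q\in\mathcal P_i$, the map $g_i$ will
be a translation taking the centre of $Q$ to an $i$-rich point $y_Q$. We start,
for a large $i_0$, with one cube and a translation.

Let $Q\in\mathcal P_{i-1}$, and let $G$ be the set of $i$-rich points in
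$B(y_Q,\delta_{i-1}/4)$. Divide $\R^m$ into cubes $J$ of side length $R_i$.
Those with $\nu(G\cap J)<R_i^{d+2\e}$ carry at most $CR_i^\e$ of the measure of
$G$. Among the others, we can therefore choose a family $\mathcal J_Q$ of cubes
at mutual distances at least $2R_i$ such that
\begin{equation}\label{enough}
\sum_{J\in\mathcal J_Q}\nu(G\cap J)\ge c\,\delta_{i-1}^{d+2\e}.
\end{equation}

For $J\in\mathcal J_Q$, the $(\sigma_i/2)$-neighbourhood of $G\cap J$ lies in
$g_{i-1}(Q)$. By the Frostman condition, its volume is at least
$c\sigma_i^{\gamma+\e}R_i^{d+2\e}\ge c\rho_i^m\delta_i^{-\kappa}$. Each subcube
of $Q$ of side length $\rho_i$ contains one remaining cube of side length
$\delta_i$. Given the first $l_{i-1}$ steps, the positions of these cubes are
independent and uniform. Hence, except with probability
$\exp(-c\delta_i^{-\kappa})$, there is a remaining cube $Q_J\subset Q$ of side
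length $\delta_i$ whose centre is mapped by $g_{i-1}$ within distance
$\sigma_i$ of $G\cap J$. There are at most $C\delta_i^{-m}$ pairs $(Q,J)$. Thus
all these cubes exist, at all stages $i>i_0$, with probability tending to one
as $i_0\to\infty$.

Let $\mathcal P_i$ consist of the cubes $Q_J$. Choose $v_J$ with
$|v_J|\le\sigma_i$ which moves the image of the centre of $Q_J$ into $G\cap J$.
Let $\phi_J$ be a standard smooth bump function which equals one on $Q_J$ and
is supported in the concentric ball of radius $R_i/3$. These balls are
disjoint. The map $g_i=g_{i-1}+\sum v_J\phi_J$ has the required property, and
\[
\|g_i-g_{i-1}\|_r\le C\sigma_iR_i^{-r}=C\delta_i^{\tau-r\theta}.
\]
For large $i_0$, the maps $g_i$ therefore converge to a $C^r$ diffeomorphism
$g$. The set $X=\bigcap_i\bigcup\mathcal P_i$ is contained in $E$, and
$g(X)\subset K$, since an $i$-rich point is within distance $\delta_i$ of $K$.

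Define a probability measure $\mu$ on $X$ by dividing the mass of $Q$ among the
cubes $Q_J$ in proportion to $\nu(G\cap J)$. By \eqref{enough}, for large $i$
every cube of $\mathcal P_i$ has mass at most
$C\delta_{i-1}^{-d-2\e}R_i^{d-\e}\le\delta_i^\beta$. Let $B$ be a ball of
radius $\varrho\in[\delta_i,\delta_{i-1})$. If $\varrho\le R_i$, then $B$ meets
boundedly many cubes of $\mathcal P_i$, so $\mu(B)\le C\varrho^\beta$. If
$\varrho>R_i$, we use the fact that $B$ meets boundedly many cubes of
$\mathcal P_{i-1}$. Together with \eqref{enough}, this gives
\[
\mu(B)\le C\delta_{i-1}^{\beta-d-2\e}\varrho^{d-\e}\le C\varrho^{\beta-3\e}.
\]
Thus $\dimH(K\cap g(E))\ge\dimH X\ge\beta-3\e$.

It remains to fix $E$. The map $g$ is a translation plus a map which is
supported in $[0,1]^m$ and has small $C^r$ norm. Such maps form a
$\sigma$-compact family in the uniform topology. The Hausdorff dimension is a
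Borel function of a compact set \cite{MM}. Hence the set of pairs $(K,E)$ for
which a suitable $g$ exists is analytic, and Fubini's theorem applies. Using
countably many values of $r$, $\theta$ and $\e$, we find that almost every $E$
has the desired lower bound. The upper bound is Theorem~\ref{upper}.
\end{proof}

We turn to stable intersections. The packing dimension enters through the next
lemma.

\begin{lemma}\label{twosided}
Let $F\subset[0,1)^m$ be a compact set of upper box dimension less than $t$.
Suppose that $F$ carries a non-zero measure $\mu_0$ with $\mu_0(Q)\le k^{-sn}$
for all $Q\in\Q_n$. Then $F$ carries a non-zero measure $\mu$ such that, for
all $n$ and $Q\in\Q_n$, either $\mu(Q)=0$ or
$ck^{-tn}\le\mu(Q)\le k^{-sn}$.
\end{lemma}

\begin{proof}
Go through all cubes in a sequence in which every cube appears infinitely
often. Whenever the current cube $Q\in\Q_n$ has mass less than $ck^{-tn}$,
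remove all mass from it. Each cube causes a loss at most once, so the total
loss is at most $c\sum_nk^{-tn}\card\{Q\in\Q_n\mid Q\cap F\ne\emptyset\}$. This
is less than $\mu_0(F)$ for small $c$. The limit measure has the required
properties.
\end{proof}

\begin{theorem}\label{stable}
Let $K$ be the cutout set, and let $E\subset\R^m$ be a Borel set with
$\dimH E>\gamma$. Almost surely, the following holds for all $r$ satisfying
\eqref{threshold}, all $C^r$ diffeomorphisms $g$ and all $0<u<\dimH E-\gamma$.
There is $z\in\R^m$ such that $K$ and $g(E)+z$ have a $C^r$-stable intersection
of dimension $u$. In particular, $K-g(E)$ has non-empty interior.
\end{theorem}

\begin{proof}
It suffices to consider countably many $r$ and $u$, so we fix them. After
increasing $u$, we can choose $s<\dimH E$ and $t>\dimP E$ such that
\begin{equation}\label{exponents}
\frac{t-\gamma}r<u<s-\gamma.
\end{equation}
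The set $E$ is covered by countably many closed sets of upper box dimension
less than $t$. By Frostman's lemma, after translating $E$, it contains a set
$F$ as in Lemma~\ref{twosided}. Fix an integer $M$, restrict $\mu_0$ to a set
of diameter at most $1/M$, and let $\mu$ be given by the lemma. Put
$\G=\G(r,M)$. Almost surely, for all large $N$, the conclusions of
Proposition~\ref{step} hold for $\mu$, with $w_n\le k^{-sn}$. We assume this
for all $M$.

\emph{Step 1: the number of relevant cubes.} Call $Q\in\Q_j$ active for $f$ if
$\mu(Q)>0$ and $Q\cap A_j^+(f)\ne\emptyset$. Let $H_j$ be the largest number of
active cubes in $\Q_j$ for any $f\in\G$. Put
\[
\xi=\limsup_{j\to\infty}\frac{\log_k(1+H_j)}j\le m\quad\text{and}\quad
Y_n=\sup_{f\in\G}\mu(A_n^+(f)).
\]
We claim that $\xi\le t-\gamma$.

Fix $L\ge2$, and let $l=N=n+L$. For large $n$, we have
$j:=\lceil l/r\rceil\le n$. The union $U'$ of the active cubes in $\Q_j$ then
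contains $\mu$-almost all of $A_n^+(f)$. Hence \eqref{stepup} gives
\[
Y_{n+L}\le C_1k^{-\gamma L}Y_n+Cn(1+H_j)k^{-sn}.
\]
Iterating this and letting $L\to\infty$, we get
\[
\limsup_{n\to\infty}\frac{\log_kY_n}n\le\max\{-\gamma,\ \xi/r-s\}.
\]
By \eqref{shift} and Lemma~\ref{twosided}, we have $H_j\le Ck^{tj}Y_{j-j_0}$.
Thus $\xi\le\max\{t-\gamma,\ t-s+\xi/r\}$. Since
$t-s<(t-\gamma)(1-1/r)$ by \eqref{exponents}, the claim follows.

\emph{Step 2: a criterion at one scale.} Fix $0<\e<s-\gamma-u$ and $L\ge2$ with
$k^{\e L}\ge2C_1$. We claim that there is a random $n_0$ such that, for all
$f\in\G$ and $n_1\ge n_0$,
\begin{equation}\label{criterion}
\mu(A_{n_1}^-(f))\ge k^{-(\gamma+\e)n_1}\quad\text{implies}\quad
\dimH(K\cap f(\spt\mu))\ge u.
\end{equation}

Suppose that the compact set $X=\spt\mu\cap f^{-1}(K)$ has dimension less than
$u$. Then a neighbourhood of $X$ in $[0,1)^m$ is covered by finitely many
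$k$-adic cubes, of generations $j_i>n_1$, with $\sum_ik^{-uj_i}\le1$. Let $D_n$
be the union of those of generation at most $n$. There are at most $k^{un}$ of
them. Put $x_n=\mu(A_n^-(f)\setminus D_n)$.

By Step 1 and \eqref{exponents}, for large $n$ the set $U'\setminus D_n$ is an
$(n+L,\lceil k^{un}\rceil)$-set. Also,
$\mu(D_{n+L}\setminus D_n)\le k^{u(n+L)-sn}$. Therefore \eqref{stepdown} gives
\begin{align*}
x_{n+L}&\ge C_1^{-1}k^{-\gamma L}x_n-Cnk^{(u-s)n}\\
&\ge2k^{-(\gamma+\e)L}x_n-k^{-(\gamma+\e)(n+L)}
\end{align*}
for $n\ge n_0$, where $n_0$ depends neither on $f$ nor on the cover. Since
$D_{n_1}=\emptyset$, the hypothesis in \eqref{criterion} and induction give
$x_n\ge k^{-(\gamma+\e)n}>0$ for $n=n_1,n_1+L,\dots$. For these $n$, choose a
point in $\spt\mu\cap A_n^-(f)\setminus D_n$. Every accumulation point of the
chosen points belongs to $X$. But for large $n$ the set $D_n$ is a
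neighbourhood of $X$. This contradiction proves \eqref{criterion}.

\emph{Step 3: the translation.} For a closed unit cube $J$, let
\[
W_n=\{y\in J\mid B(y,2k^{-n})\subset K_n\}.
\]
We have $\E\Leb(W_n)\ge C_0^{-1}k^{-\gamma n}$ by Lemma~\ref{basic}(iv), and
$\E\Leb(W_n)^2\le Ck^{-2\gamma n}$ by Lemma~\ref{points}, since $\gamma<m$. Call
$J$ \emph{good} if $\Leb(W_n)\ge(2C_0)^{-1}k^{-\gamma n}$ for infinitely many
$n$. By the Paley--Zygmund inequality and Fatou's lemma, $J$ is good with
positive probability. Distant cubes are good independently, so almost surely
there is a good cube $J$.

Let $g$ be a $C^r$ diffeomorphism, and let $V=J-g([0,1]^m)$. Choose $M$ so large
that the restriction of $f$ to $[0,1]^m$ is in $\G(r,M)$ whenever $z\in V$ and
$\|f-g-z\|_r\le1/M$. Let $\mu$ be the measure associated with $M$. By Fubini's
theorem,
\[
\int_V\mu(\{x\mid g(x)+z\in W_n\})\,dz=\mu(F)\Leb(W_n).
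\]
Hence there are $n_1\ge n_0$ and $z\in V$ for which the integrand, with
$n=n_1$, is at least $k^{-(\gamma+\e)n_1}$. If
$\|f-g-z\|_r\le\min\{1/M,k^{-n_1}\}$, then every $x$ with $g(x)+z\in W_{n_1}$
belongs to $A_{n_1}^-(f)$. Now \eqref{criterion} completes the proof. For later
use, we note that $f(\spt\mu)$ has diameter at most one and thus lies within
distance $2$ of $J$.
\end{proof}

If $\dimH E=\dimP E$, condition \eqref{threshold} only requires that $r>1$. For
all other pairs of dimensions, the threshold is attained.

\begin{theorem}\label{stablesharp}
Let $K$ be either model and let $\gamma<h<h^*\le m$. There is a compact set $E$
with $\dimH E=h$ and $\dimP E=h^*$ such that, almost surely, for every
$1\le r<(h^*-\gamma)/(h-\gamma)$ there is a $C^r$ diffeomorphism $g$ for which
$K-g(E)$ is nowhere dense.
\end{theorem}

\begin{proof}
Let $E$ be the $(h,h^*)$-set in which the single subcube is always the one at
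the lower left corner. It suffices to treat a fixed $r$. We first show that a
fixed smooth diffeomorphism $g$ can almost surely be approximated in the $C^r$
norm by smooth maps $f$ with $f(E)\cap K=\emptyset$.

Choose $\theta$ with $(h-\gamma)/(h^*-\gamma)<\theta<1/r$. Then choose
$\tau\in(r\theta,1)$ so close to one that
\[
\kappa:=\theta(h^*-\gamma)+\tau\gamma-h>0.
\]
For a given $i$, write $\rho=k^{-n_i}$, $\delta=k^{-l_i}$, $R=\delta^\theta$
and $\sigma=k^{-\lfloor\tau l_i\rfloor}$. Let $X\subset\rho\Z^m$ be the set of
lower left corners of the cubes remaining after step $n_i$. Then
$E\subset X+[0,\delta]^m$, and $X$ satisfies the assumption of \eqref{annuli}
with $t=h^*$. Since $\rho^{h^*}$ is comparable to $\delta^h$, we have
\[
\sum_{x\in X,\ 0<|x-x'|\le2R}\Bigl(\frac\sigma{|x-x'|}\Bigr)^\gamma
\le C\delta^\kappa\quad\text{for all }x'\in X.
\]

Call $x\in X$ bad if $B(g(x),2\sigma)$ meets $K$. Consider $q$-tuples of
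distinct bad points lying within distance $R$ of the first one. By
Lemma~\ref{points}, their expected number is at most
$C_q\delta^{\kappa(q-1)-m}$. Fix $q$ so that the exponent is positive. Then,
almost surely, there are no such tuples for large $i$. Join two bad points if
their distance is at most $R/q$. Every resulting cluster has fewer than $q$
points.

Choose $\e>0$ with $\tau(1+\e)^q<1$. For a cluster $\{x_1,\dots,x_{q'}\}$,
Lemma~\ref{covering}(ii) gives nested balls
$B(0,\sigma)\supset V_1\supset\dots\supset V_{q'}$ such that $V_j$ has radius
$\sigma^{(1+\e)^j}$ and $g(x_j)+V_j$ misses $K$. Let $v$ be the centre of
$V_{q'}$. The radius of $V_{q'}$ is much larger than $\delta$, so
$g(x_j+[0,\delta]^m)+v$ misses $K$ for all $j$.

Take a smooth function $0\le\phi\le1$ which equals one within distance
$R/(6q)$ of the cluster, vanishes beyond distance $R/(3q)$ and satisfies
$\|\phi\|_r\le CR^{-r}$. Different clusters give disjoint supports. Let
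$f=g+\sum v\phi$, where the sum is over all clusters. Then
$\|f-g\|_r\le C\sigma R^{-r}$, which tends to zero as $i\to\infty$. If $x$ is
bad, then $f(x+[0,\delta]^m)$ misses $K$ by construction. If $x$ is not bad,
then this image is contained in $B(g(x),2\sigma)$ and again misses $K$. Thus
$f(E)\cap K=\emptyset$.

Now let $\mathcal X$ be the closure in the $C^r$ norm of the smooth maps
compactly supported in $(-1,2)^m$. This is a separable Banach space. Let
$\mathcal B\subset\mathcal X$ be an open ball about zero, so small that
${\rm id}+\psi$ is a diffeomorphism for all $\psi\in\mathcal B$. For each
rational $z\in\R^m$, the set of $\psi\in\mathcal B$ for which
$({\rm id}+\psi)(E)+z$ misses $K$ is open. Applying the above to a countable
dense set of smooth maps, we see that it is almost surely dense. By Baire's
theorem, some $\psi$ belongs to all these sets. For $g={\rm id}+\psi$, the
closed set $K-g(E)$ contains no rational point.
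\end{proof}

Combining the four theorems, and using $\dimP E\le m$, we obtain a criterion in
terms of the Hausdorff dimension alone.

\begin{corollary}\label{summary}
Let $K$ be the cutout set, and let $\gamma<h<m$ and $r>1$. If $r>d/(h-\gamma)$,
then, for every Borel set $E$ with $\dimH E=h$, almost surely for all $C^r$
diffeomorphisms $g$,
\[
\sup_{z\in\R^m}\dimH\bigl(K\cap(g(E)+z)\bigr)=h-\gamma
\]
and $K-g(E)$ has non-empty interior. If $r<d/(h-\gamma)$, each of the two
conclusions fails almost surely for some compact set $E$ of dimension $h$.
\end{corollary}

\begin{corollary}\label{brownian}
Let $m=1$. Theorems~\ref{upper} and~\ref{stable} remain true if $K$ is replaced
by the closed range $Z$ of a stable subordinator of index $1-\gamma$. In
particular, let $Z$ be the zero set of Brownian motion and let $E\subset\R$ be
a Borel set of dimension $h$. Almost surely, for all $r>1$ and all $C^r$
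diffeomorphisms $g$,
\[
\dimH(Z\cap g(E))\le\max\Bigl\{h-\frac12,\ \frac h{1+r}\Bigr\},
\]
and $Z-g(E)$ contains an interval if $r(2h-1)>1$.
\end{corollary}

\begin{proof}
Take a Poisson process of intervals $(x,x+\ell)$ with intensity
$\gamma\ell^{-2}\,dx\,d\ell$ on $\R\times(0,\infty)$. By \cite{Ma1,FFS}, the
part of $[0,\infty)$ not covered by the intervals with $x>0$ has the law of
$Z$. The intervals with $\ell<1$ define the cutout set $K$, and
$Z\cap(1,\infty)\subset K$. Since $Z$ is scale invariant in law,
Theorem~\ref{upper} holds for $Z$.

With positive probability, the cube $J=[4,5]$ is good and no interval with
$x>0$ and $\ell\ge1$ meets $[2,7]$, because these events are independent. In
that case $Z$ and $K$ agree on $[2,7]$. By the last sentence of the proof of
Theorem~\ref{stable}, its conclusion then holds for $Z$, apart from a null
event. Dilation by $2$ preserves the Poisson process and is ergodic. Therefore,
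the conclusion holds almost surely for some dilate $2^iZ$, and hence for $Z$.
\end{proof}

\begin{remark}
Two endpoint cases are not settled here. We do not know whether
Theorem~\ref{stable} holds when there is equality in \eqref{threshold}. Our
upper bound also requires $r>1$, and we do not know whether its limiting value
$hd/m$ is valid for all $C^1$ diffeomorphisms.
\end{remark}

\end{document}
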